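\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\mn{\medskip\noindent}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}

\begin{document}
\title{Trunks and radiations in phylogenetic trees with inherited fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Liggett--Schinazi model, types arise at rate $\lambda$ per type, deaths occur at rate 1 per type, and every death removes the least fit type. We let each new type inherit the fitness of its parent, plus a random increment, and count the branches of the tree that never die out. We prove that for $\lambda>2$ their number grows exponentially for every continuous increment law. The value 2 is sharp: there is an increment law for which the tree has a single trunk for all $\lambda\leq 2$, even though the number of living types grows exponentially when $\lambda>1$. We also find the exact growth exponent for light, stretched exponential and polynomial tails.
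\end{abstract}

\section{Introduction}

The phylogenetic tree of influenza has one trunk, and all its side branches go extinct. In the tree of HIV, many branches persist side by side. Liggett and Schinazi (2009) asked whether one mechanism of mutation and selection can account for both shapes. They found a phase transition at mutation rate $\lambda=1$ in the age of the fittest type. In their model the fitness of a mutant is independent of its ancestry, so their theorem does not involve the tree itself. Mutants also receive independent fitnesses in the later models of Guiol et al.\ (2011), Cox and Schinazi (2013) and Roy and Tanemura (2019). Here we make fitness heritable, so that selection acts on whole branches, and we determine the mutation rates at which it can prune the tree down to a trunk.

We keep the birth and death chain of Liggett and Schinazi. The number $N(t)$ of living types makes the transitions
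\begin{align*}
n&\longrightarrow n+1\text{ at rate }n\lambda,\\
n&\longrightarrow n-1\text{ at rate }n\text{ if }n\geq 2,
\end{align*}
and a death removes the type of lowest fitness. A new type is attached to a parent chosen uniformly among the living types. Its fitness is that of its parent plus an independent increment with law $\mu$. We start from one type of fitness 0. Our only standing assumption is that $\mu$ has no atoms, which rules out ties.

The \emph{ancestor at time $t$} of a type $w$ is the last type born by time $t$ on the path from the root to $w$, with $w$ included. The \emph{clan} of a type $v$ alive at time $t$ consists of the types whose ancestor at time $t$ is $v$. Let
$$R(t)=\text{the number of types alive at time $t$ whose clans never die out.}$$
Then $R$ is nondecreasing and $1\leq R(t)\leq N(t)$. We say that the tree has a \emph{single trunk} if $R(t)=1$ for all $t$.

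\begin{Theo}\label{main}
(a) If $\lambda\leq 1$, then for every $\mu$ the tree has a single trunk a.s.

\noindent (b) If $\lambda>2$, then for every $\mu$, a.s.,
$$\liminf_{t\to\infty}\frac{\log R(t)}{\log N(t)}\geq 1-\frac1{\lambda-1}
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{\log R(t)}{\log N(t)}\geq 1-\frac1{(\lambda-1)^2}.$$

\noindent (c) There is a law $\mu$ on $(0,\infty)$ such that, for every $\lambda\leq 2$, the tree has a single trunk a.s.
\end{Theo}

So a single trunk is possible if and only if $\lambda\leq 2$. Part (b) requires no moment or regularity condition. For the usual classes of tails we can compute the exponent.

\begin{Theo}\label{exact}
Let $\lambda>1$.

\noindent (a) If $\int e^{\theta x}\mu(dx)<\infty$ for some $\theta>0$, then $\log R(t)/\log N(t)\to1$ a.s.

\noindent (b) Let $\mu$ be a law on $(0,\infty)$ and $\alpha>0$. Suppose that either $-\log\mu(x,\infty)\sim\alpha x^{1/p}$ with $1<p<\infty$, or $-\log\mu(x,\infty)\sim\alpha\log x$, in which case put $p=\infty$. Let
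$$\psi(b)=\frac{b(1-b)}{(1-b^p)^{1/p}},$$
where the denominator is 1 if $p=\infty$. Let $b_*$ be the largest solution in $(0,1)$ of $\psi(b)=\psi(1/\lambda)$. Then
$$\lim_{t\to\infty}\frac{\log R(t)}{\log N(t)}=\frac{\lambda-1/b_*}{\lambda-1}\quad\text{a.s.}$$
The limit is positive if and only if $\lambda>\lambda_p$, where $\lambda_p$ is the root in $(1,2]$ of $\lambda+\lambda^{-p}=2$.
\end{Theo}

Between 1 and 2, then, the shape of the tree depends on the frequency of large beneficial mutations. The thresholds $\lambda_p$ fill the interval $(1,2]$; for example, $\lambda_2$ is the golden ratio. For polynomial tails and $\lambda>2$ the limit is $1-(\lambda-1)^{-2}$, so the second bound in Theorem \ref{main}(b) is optimal. We do not know whether the first one is. Note also that a zero limit in Theorem \ref{exact}(b) says only that $R$ grows subexponentially. The law in Theorem \ref{main}(c) is specially constructed and has a very heavy tail.

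Here is a heuristic for the value 2. Take the birth rate as the unit, and consider a population of size $e^{gt}$ whose fitnesses are dominated by single large mutations. At time $t$ it finds a mutation of probability $e^{-gt}$. The carriers multiply at rate 1 and take over at time $t/(1-g)$. So at time $s$ even the least fit type carries a mutation of probability $e^{-g(1-g)s}$. The whole population has growth rate $\rho=1-1/\lambda$. A minority with growth rate $g<\rho$ stays ahead of the killing if $g(1-g)>\rho(1-\rho)$, and such a $g$ exists exactly when $\lambda>2$.

Our model is a branching random walk with selection. For a fixed population size, the genealogy of such systems was studied by Brunet et al.\ (2007), and polynomial tails were treated by B\'erard and Maillard (2014) and Penington et al.\ (2022). The picture of takeovers by large jumps comes from the last two papers. Mallein (2017) located the extremal particles for light tails and population size $\exp(cn^{1/3})$. As in B\'erard and Gou\'er\'e (2010), we use a monotone coupling and compare selection with killing at a barrier. Survival above a prescribed barrier was studied by Biggins et al.\ (1991) for light tails, and Theorem \ref{exact}(a) follows fairly directly from these two ideas. For polynomial and heavier tails it was studied by Samanta (2026) and Samanta and Roy (2026), in whose results the quadratic $g(1-g)$ already appears. Stretched exponential tails without killing were treated by Gantert (2000). In Theorem \ref{main} the barrier is produced by the competing branches themselves, and in part (b) the law $\mu$ is arbitrary.

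\section{Proof of Theorem 1}

We prove the three parts in the order stated. Part (b) splits according to whether $\mu$ has an exponential moment.

\subsection{Case $\lambda\leq1$}

The chain $N$ is recurrent, so it visits 1 after any time $t$. At that moment only one of the clans of time $t$ is left. Hence $R(t)=1$.

\subsection{Case $\lambda>2$, light tails}\label{light}

Everything in this subsection holds for all $\lambda>1$. For the rest of the paper put
$$a=1/\lambda,\qquad\rho=1-a,$$
and change the unit of time so that each type gives birth at rate 1 and deaths occur at rate $aN$. This does not affect the theorems.

If killed types are allowed to go on reproducing as ghosts, we obtain a branching random walk with no deaths, which we call \emph{free}. Given the past, the free clans of the types present at a given time are independent translates of the free process $Z$ started from one type at 0. Write $Z_u[x,\infty)$ for the number of its members at time $u$ with fitness at least $x$. The total size $|Z_u|$ is geometric with mean $e^u$, and $e^{-u}|Z_u|$ is a martingale with second moment at most 2.

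The \emph{line} of a type is the succession of its ancestors. Let $S$ be the compound Poisson process with rate 1 and jump law $\mu$. By the many-to-one formula, the expected number of members of $Z_u$ whose line has its fitness path in a given set is $e^u$ times the probability that $(S_s)_{s\leq u}$ is in that set.

The chain $N$ is a supercritical linear birth and death process, restarted at each of its finitely many extinctions. So $e^{-\rho s}N(s)$ has a positive finite limit (Athreya and Ney (1972), Chapter III). Also, the expected number of members of $Z_k$ of generation above $4k$ is at most $e^{-k}$. Therefore the event
$$\Omega_K=\big\{\text{for all $s$, }K^{-1}\leq e^{-\rho s}N(s)\leq K\text{ and all generations at time $s$ are at most }K(s+1)\big\}$$
has probability tending to 1 as $K\to\infty$. We fix $K$ and work on $\Omega_K$. The phrase ``except with probability $\epsilon$'' bounds the probability that $\Omega_K$ occurs and the statement fails. Constants $C$ may depend on $K$ and on the other fixed parameters.

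Let $F(t,x)$ be the number of types alive at time $t$ with fitness at least $x$. One of these can die only when $F(t,x)=N(t)$. Thus
\begin{equation}\label{persist}
F(t,x)\geq\min\Big(F(s,x),\min_{s\leq r\leq t}N(r)\Big),\qquad s\leq t.
\end{equation}

\begin{Lemma}\label{couple}
Let $y$ be determined by the history up to time $r$, and let $Z^m$ be the free process started from $m$ types at 0. Then
$$P\big(\Omega_K,\ F(r,y)\geq m,\ F(r+u,y+x)<m'\big)\leq Kme^{u-\rho(r+u)}+P\big(Z^m_u[x,\infty)<m'\big).$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{couple}]
Start $Z^m$ at time $r$, shifted by $y$. At all times let its $j$th fittest member use the birth clock and the increments of the $j$th fittest living type. Initially the former is no fitter than the latter, for each $j\leq m$. Births preserve this ordering, and so do deaths as long as $N\geq|Z^m|$. On $\Omega_K$, this inequality can fail by time $r+u$ only if $\sup_se^{-s}|Z^m_s|>e^{\rho(r+u)-u}/K$. Now use Doob's inequality.
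\end{proof}

Let $I(w)=\sup_{\theta\geq0}\big(\theta w+1-\int e^{\theta x}\mu(dx)\big)$. Cram\'er's theorem, which needs no moment assumption (Cerf and Petit (2011)), states that $P(S_u\geq wu)\leq e^{-uI(w)}$ and that $u^{-1}\log P(S_u\geq wu)\to-I(w)$ along the integers. The next lemma is the standard argument for survival above a linear barrier.

\begin{Lemma}\label{line}
Let $0<g<1-I(w)$. There is a $C$ such that, with positive probability, for all large $u$ at least $e^{gu}$ members of $Z_u$ have lines that stay above $ws-C$ at all times $s\leq u$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{line}]
Choose an integer $u_0$, and then $C$, so that
$$e^{u_0}P(S_{u_0}\geq wu_0,\ S_s\geq ws-C\text{ for }s\leq u_0)>e^{gu_0}.$$
The lines whose increments behave in this way in each successive period of length $u_0$ form a Galton--Watson process. It has finite variance and mean larger than $e^{gu_0}$. This proves the claim at multiples of $u_0$. Adding $|w|u_0$ to $C$ covers the times in between.
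\end{proof}

Assume now that $\mu$ has an exponential moment. We prove Theorem \ref{exact}(a), which contains Theorem \ref{main}(b) for such $\mu$.

The function $I$ is convex, nondecreasing and lower semicontinuous, with $I(-\infty)=0$. If $\mu$ charges $(0,\infty)$, then $I$ is finite everywhere and unbounded. Otherwise it is finite on $(-\infty,0]$ and $I(0)=1$. In both cases it takes each value in $(0,1)$ exactly once. Choose $v<v'$ with $I(v)=a$ and $I(v')<1$. Markov's inequality and the Borel--Cantelli lemma give $F(s,ws)=o(N(s))$ for every $w>v$. Hence
\begin{equation}\label{linear}
\text{for $w>v$ and large $s$, no type of fitness at least $ws$ dies at time $s$.}
\end{equation}

Next let $r_j=j^2$, $u_j=2j+1$ and $m_j=\lfloor e^{\rho r_j-2u_j}\rfloor$. Let $y_j$ be the $m_j$th largest fitness at time $r_j$. For $w<v$ and large $j$, the variable $Z^{m_j}_{u_j}[wu_j,\infty)$ has mean at least $2m_{j+1}$ and variance at most $2m_je^{2u_j}$. By Lemma \ref{couple} and Chebyshev's inequality, $y_{j+1}\geq y_j+wu_j$ except with summable probability. So $\liminf y_j/r_j\geq v$.

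Fix $0<\eta<\rho/4$. Apply Lemma \ref{couple} again at time $r_j$, now with $u=\lfloor\eta r_j\rfloor$, $m=\lfloor e^{(\rho-2\eta)r_j}\rfloor$, $x=v'u$ and $m'=m/2$. The errors are again summable. So for large $j$, at least $m/2$ types have fitness at least $y_j+v'u$ at time $s_j=r_j+u$.

Take $v<w<(v+\eta v')/(1+\eta)$. Then $y_j+v'u-ws_j\to\infty$. By Lemma \ref{line}, each of these types has a free line that stays above $ws$ forever with probability at least some $q>0$, independently of the others. By (\ref{linear}) such a line is never killed. Thus $R(s_j)\geq qm/4$ for all large $j$. Since $R$ is monotone, $s_{j+1}/s_j\to1$ and $\eta$ is arbitrary, $t^{-1}\log R(t)\to\rho$. This proves Theorem \ref{exact}(a).

\subsection{Case $\lambda>2$, heavy tails}

Assume that $\mu$ has no exponential moment, so that $I\equiv0$. We will describe the killing level by a deterministic recursion, and then show that a small clan can follow the same recursion at a slower pace. The condition $\lambda>2$ is used only at the end of the subsection.

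Let $Z^+$ consist of the members of $Z$ whose lines never go below 0. Apply Lemma \ref{line}, with slope $w+1$, to a child of large fitness born before time 1. We find that for all $\epsilon>0$ and $w\geq0$,
\begin{equation}\label{free}
\liminf_{u\to\infty}P\big(Z^+_u[wu,\infty)\geq e^{(1-\epsilon)u}\big)>0.
\end{equation}
Fix $0<\delta<\min(a,1/10)$, put $D=2\lambda/\delta$, and define
$$H(k)=\sup\{x:P(S_u\geq x)\geq e^{-(1+\delta)k}\text{ for some }u\leq Dk\}.$$
This function is finite, nonnegative and nondecreasing, and it tends to infinity. Moreover,
\begin{equation}\label{Htail}
P(S_u>H(k))\leq e^{-(1+\delta)k}\quad\text{for }u\leq Dk.
\end{equation}
The following lemma replaces any regularity assumption on $\mu$. It shows that a gain of probability about $e^{-k}$ can be made in time about $k$, even if the probability refers to the much longer time $Dk$.

\begin{Lemma}\label{compress}
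There is a $q>0$ such that $P\big(Z^+_{(1+2\delta)k}[H(k),\infty)\geq k^2\big)\geq q$ for all large $k$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{compress}]
Let $\epsilon=\delta/10$, and choose $\theta>0$ with $(D/\epsilon)^\theta\leq e^\epsilon$. By the Poisson tail bound there are $L,A>0$ such that, outside an event of probability $2e^{-2k}$, the process $S$ makes at most $Lk$ jumps by time $Dk$, of which at most $\theta k$ exceed $A$. Let $\nu$ be the restriction of $\mu$ to $(A,\infty)$, and put $x=H(k)-1-ALk$. The jumps not exceeding $A$ contribute at most $ALk$. So for large $k$ the definition of $H$ gives
$$\tfrac12e^{-(1+\delta)k}\leq\sum_{j\leq\theta k}\frac{(Dk)^j}{j!}\nu^{*j}[x,\infty)
\leq e^{\epsilon k}\sum_{j\geq0}\frac{(\epsilon k)^j}{j!}\nu^{*j}[x,\infty)\leq e^{\epsilon k}EZ^+_{\epsilon k}[x,\infty).$$
The event $|Z_{\epsilon k}|>e^{2\epsilon k}$ contributes a doubly exponentially small amount to the last expectation. Hence
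\begin{equation}\label{burst}
P\big(Z^+_{\epsilon k}[x,\infty)\geq1\big)\geq e^{-(1+\delta+4\epsilon)k}.
\end{equation}

Divide the available time into periods of lengths $(1+\delta+8\epsilon)k$, $\epsilon k$ and $\epsilon k$. By (\ref{free}), with probability bounded away from 0, the first period produces $e^{(1+\delta+5\epsilon)k}$ members of $Z^+$ above $ALk+1$. By (\ref{burst}), with probability tending to 1, one of their clans reaches $H(k)$ within $Z^+$ in the second period. By (\ref{free}) again, with probability bounded away from 0, the successful type produces $k^2$ such types in the third.
\end{proof}

The matching upper bound will be used again in Section 3, so we state it more generally. A \emph{population} is obtained from a free process by removing members according to any rule that does not look into the future. Removed members have no further children. Let $n(s)$ be its size. At an integer time $s$, give the $j$th fittest member the \emph{score} $\lceil s-\log j\rceil$. Let $X(T)$ be the highest fitness of a member that has score at most $T$ at some integer time, or $-\infty$ if there is none. Maxima over $k$ below are over integers.

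\begin{Lemma}\label{step}
Let $0<g\leq\rho$. Let $T$ be a large integer, and suppose that the population starts no later than $r=\lfloor(1-\delta)T\rfloor$. Outside an event of probability $e^{-\delta^2T/2}$, if $n(s)\leq Ke^{gs}$ for all integers $s$, then
\begin{equation}\label{rec}
X(T)\leq\max_{\delta T\leq k\leq(g+\delta)T}\big(X(T-k)+H(k)\big).
\end{equation}
If the population starts at time $r$ from one type of fitness $x$, the right side can be replaced by $x+H(T-r)$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{step}]
Scores at time $s$ lie between $(1-g)s-\log K$ and $s$. So only times $s\leq2\lambda T$ matter, and times $s\leq r$ are covered by the term $k=T-r$.

Let $x_j$ and $T-k_j$ be the fitness and the score of the $j$th fittest member at time $r$. Then $x_j\leq X(T-k_j)$ and, for large $T$, $\delta T\leq k_j\leq(g+\delta)T$. Put $M=\max_j(x_j+H(k_j))$, and take $r<s\leq2\lambda T$. By (\ref{Htail}), given the past at time $r$, the expected number of members above $M$ at time $s$ is at most
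$$\sum_{j\leq n(r)}e^{s-r-(1+\delta)k_j}\leq e^{s-T-\delta^2T}\sum_{j\leq n(r)}\frac ej\leq CTe^{s-T-\delta^2T}.$$
A member with score at most $T$ at time $s$ has rank at least $e^{s-T}$. Markov's inequality and a sum over $s$ complete the proof.
\end{proof}

Define $Y(T)=0$ for integers $T\leq1/\rho$, and for larger integers
\begin{equation}\label{Y}
Y(T)=\max_{\delta T\leq k\leq(\rho+\delta)T}\big(Y(T-k)+H(k)\big).
\end{equation}
Put $Y(t)=Y(\lfloor t\rfloor)$. If $k$ is allowed for $T$, then $k$ or $k+1$ is allowed for $T+1$. So $Y$ is nondecreasing, by induction. Using the smallest allowed $k$, we also get
\begin{equation}\label{absorb}
Y((1+2\delta)t)-Y(t)\to\infty.
\end{equation}

\begin{Lemma}\label{front}
Let $\eta>0$, and let $\delta$ be small enough. Almost surely, for all large $t$,

\noindent (i) no type of fitness at least $Y((a+\eta)t)$ dies at time $t$;

\noindent (ii) $F((1+\eta)t,Y(t))\geq t$.
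\end{Lemma}

\begin{proof}[Proof of Lemma \ref{front}]
Apply Lemma \ref{step} to the living types, with $g=\rho$. By Borel--Cantelli and induction, $X-Y$ is a.s.\ bounded above. If a type of fitness $x$ dies at time $t$, then $F(\lceil t\rceil,x)\geq e^{\rho t}/K$ by (\ref{persist}). So $x\leq X(\lceil at+1+\log K\rceil)$, and (i) follows from (\ref{absorb}).

For (ii), let $\gamma_0=1+\eta/2$, and let $y(T)$ be the $T$th largest fitness at time $\gamma_0T$. Let $k$ attain the maximum in (\ref{Y}), and put $u=(1+2\delta)k$. For small $\delta$,
$$\gamma_0T-u\geq\gamma_0(T-k)\qquad\text{and}\qquad u\leq(\rho\gamma_0-\delta)T.$$
By (\ref{persist}), for large $T$ at least $T-k$ types have fitness at least $y(T-k)$ at time $\gamma_0T-u$. Lemmas \ref{couple} and \ref{compress} give $y(T)\geq y(T-k)+H(k)$ except with probability $KTe^{-\delta T}+(1-q)^{T-k}$, which is summable. So $Y(T)-y(T)$ is a.s.\ bounded above for large $T$. Take $T=\lceil(1+2\delta)t\rceil$ and use (\ref{absorb}) and (\ref{persist}).
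\end{proof}

Let $\gamma>1+3\eta$, and let $\delta\leq\eta$ be as in Lemma \ref{front}. Call an infinite sequence of integers $T_0<T_1<\cdots$ a \emph{ladder} if, for all $i$, we have $T_{i+1}-T_i\geq\sqrt{T_{i+1}}$ and
\begin{equation}\label{ladder}
T_i\geq(a+\eta)\gamma T_{i+1},\qquad Y(T_{i+1})\leq Y(T_i)+H\Big(\frac{\gamma(T_{i+1}-T_i)}{1+2\delta}\Big).
\end{equation}

\begin{Lemma}\label{climb}
Almost surely, $R(\gamma T)\geq e^{(\gamma-1-3\eta)T}$ for all large $T$ that begin a ladder.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{climb}]
Call a piece of a free line \emph{safe} if its fitness at each time $s$ is at least $Y((a+\eta)s)$. By Lemma \ref{front}(i), a safe line that starts late enough from a living type is never killed.

Fix a ladder with $T_0=T$. Suppose that at time $\gamma T_i$ we have $T_i$ types of fitness at least $Y(T_i)$. By Lemma \ref{compress}, except with probability $(1-q)^{T_i}$, their free clans contain $T_{i+1}$ types of fitness at least $Y(T_{i+1})$ at time $\gamma T_{i+1}$, on lines that have not gone below $Y(T_i)$. These lines are safe by (\ref{ladder}). So for large $T$, any group of $T$ types of fitness at least $Y(T)$ at time $\gamma T$ has an infinite safe line with probability at least $1/2$.

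Lemma \ref{front}(ii) provides $T$ living types of fitness at least $Y(T)$ at time $(1+\eta)T$. By (\ref{free}), except with probability exponentially small in $T$, their free clans contain $e^{(\gamma-1-2\eta)T}$ types at time $\gamma T$ on lines that have not gone below $Y(T)$. These lines are safe, since $(a+\eta)\gamma\leq1$. Split these types into groups of $T$. The groups have independent free clans, so at least a quarter of them have an infinite safe line, except with summable probability.
\end{proof}

We can now finish the proof of Theorem \ref{main}(b). Since $\lambda>2$, we may take $1<\gamma<\lambda-1$. The roots of $a\gamma^2-\gamma+\rho$ are 1 and $\lambda-1$, so
\begin{equation}\label{two}
a\gamma<1-\rho/\gamma.
\end{equation}
For large $T$, let $k$ attain the maximum in (\ref{Y}), and put
$$\pi(T)=\lfloor T-(1+2\delta)k/\gamma\rfloor.$$
Then $\pi(T)\geq T-k$ and $T-\pi(T)\geq(1+2\delta)k/\gamma\geq\sqrt T$. If $\eta$ and $\delta$ are small, (\ref{two}) gives $\pi(T)\geq(a+\eta)\gamma T$. As $Y$ and $H$ are monotone, $\pi(T)$ and $T$ satisfy all the conditions on consecutive terms of a ladder.

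Joining each large $T$ to $\pi(T)$ gives an infinite, locally finite forest with finitely many roots. By K\"onig's lemma it contains a ladder. Lemma \ref{climb} applies to all large terms of this ladder. Since $R$ is monotone and $T_i\geq a\gamma T_{i+1}$,
$$\limsup_{t\to\infty}\frac{\log R(t)}t\geq\frac{\gamma-1-3\eta}\gamma,\qquad
\liminf_{t\to\infty}\frac{\log R(t)}t\geq a(\gamma-1-3\eta).$$
Let $\eta\downarrow0$ and $\gamma\uparrow\lambda-1$, and divide by $\rho$. This proves Theorem \ref{main}(b).

\subsection{Case $1<\lambda\leq2$}

Now $\rho\leq1/2\leq a$. Let $c_1=10$ and $c_{i+1}=\exp(e^{c_i})$. Call the intervals $[c_i,c_i\log c_i)$ \emph{windows}, and define a strictly increasing function on $[0,\infty)$ by
$$h(x)=xe^{2c_i^2}\ \text{ on the $i$th window},\qquad h(x)=e^{x^2}\ \text{ outside the windows}.$$
Each new type receives an independent mean 1 exponential \emph{mark} $\xi$, and its increment is $h(\xi)$. This defines $\mu$, which does not depend on $\lambda$. The \emph{level} of a type is the largest mark in its ancestry, its own included.

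Between windows, fitness is essentially decided by the level. We will see that the descendants of one lucky mutant then dominate during a sequence of longer and longer time intervals. If marks from a window first appear during such an interval, the window turns this advantage into a lasting one. After that, the competitors die out.

We begin with a remark valid for every $\mu$ on $(0,\infty)$. Suppose that a type of fitness at least $x$ is alive at time $r$. Once a member of its clan has died, all types alive from then on have fitness at least $x$. So $F(s,x)$ is at least the smaller of $N(s)$ and the size of the free clan. Since $P(|Z_u|\leq m)\leq me^{-u}$, for $s\geq r$ we get
\begin{equation}\label{sweep}
\text{all types alive from time $s$ on have fitness at least $x$, except with probability $Ke^{r-as}$.}
\end{equation}

\begin{Lemma}\label{level}
Let $s$ be large, $1\leq w\leq a\rho s/2$ and $x=a\rho s-w-1$. Suppose that $[x,x+1]$ meets no window. Then all types alive during $[s,s+1]$ have level at least $x$, except with probability $Ce^{-w/2}$. This holds conditionally on the past at time $as-w/(2\rho)-1$.
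\end{Lemma}

\begin{proof}[Proof of Lemma \ref{level}]
Let $r=as-w/(2\rho)$. During $[r-1,r]$, marks above $x+1$ arrive at rate at least $e^{w/2-\rho}/K$. So by (\ref{sweep}), except with probability $Ce^{-w/2}$, all types alive from time $s$ on have fitness at least $h(x+1)=e^{2x+1}h(x)$. A type of level below $x$ born by time $s+1$ has fitness at most $K(s+2)h(x)$, which is smaller.
\end{proof}

Suppose that at a stopping time $l$ some of the types are colored blue, and that afterwards each child takes the color of its parent. Let $n(s)$ be the number of living blue types.

\begin{Lemma}\label{founders}
Let $0<g<1$, $x,w>0$ and $d\in\mathbb R$, and put $r_*=(x+d-w)/g$. Call a blue type born after $l$ with mark at least $x$ a founder. Outside an event of conditional probability $3e^{-w}/(g(1-g))$, the following holds for every $s\geq l$ such that $n(r)\leq e^{gr-d}$ on $[l,s)$. No founder is born by time $\min(s,r_*)$, and the founders and their descendants number at most $e^{s-r_*}$ at time $s$.
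\end{Lemma}

\begin{proof}[Proof of Lemma \ref{founders}]
Ignore the founders born after the bound on $n$ first fails. The others arrive at rate at most $e^{gr-d-x}$, so the expected number born by time $r_*$ is at most $e^{-w}/g$.

For those born at times $r_i>r_*$, let $Z^i$ be their free clans, and put $V=\sum_ie^{-r_i}\sup_ue^{-u}|Z^i_u|$. These clans have at most $e^sV$ members at time $s$. By Doob's $L^2$ inequality each supremum has mean at most 3, so $EV\leq3e^{-w-r_*}/(1-g)$. Markov's inequality now bounds $P(V>e^{-r_*})$.
\end{proof}

Let $B$ be a large constant, depending on $K$ and $\lambda$ only. For large $i$, write $c=c_i$ and $t_*=c/\rho$. Choose $t$ and an integer $J$ so that
$$t+B/2\in[\log c,\lambda\log c)\qquad\text{and}\qquad\lambda^{J+1}(t+B/2)=t_*.$$
Let $\tau$ be the first time at which a type with mark at least $\rho t$ is born. Color this type and its descendants red, and all other types blue. Let $G$ be the event that $\tau\leq t$ and that this mark is at least $\rho(t+B)+1$.

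\begin{Lemma}\label{fix}
If $B$ is large enough, then for all large $i$ the following holds on $G$. Given the past at time $\tau$, the blue types die out except with probability $1/2$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{fix}]
All probabilities are conditional on the past at time $\tau$.

\mn\emph{Step 1: red dominates around time $t_*$.} For $0\leq j\leq J$ put $\theta_j=\frac14-\frac1{8(j+1)}$ and
$$l_j=\lambda^{j+1}(t+\theta_jB),\qquad r_j=\lambda^{j+1}(t+B-\theta_jB),\qquad m_j=\frac\rho{j+2}.$$
We show by induction that, except with small probability,
\begin{equation}\label{window}
n(s)\leq K\exp\big(\rho s-m_j(r_j-s)\big)\quad\text{for all }s\geq l_j.
\end{equation}
For $s\geq r_j$ this is automatic. All the mark thresholds used in this step lie between $\rho t$ and $a\rho r_J$. For large $i$, this range is strictly between windows $i-1$ and $i$.

Take $j=0$. By (\ref{sweep}), except with probability $Ke^{-B/8}$, all types alive during $[l_0,r_0]$ have fitness at least $h(\rho(t+B)+1)$. As in Lemma \ref{level}, they then have level at least $x=\rho(t+B)$. Apply Lemma \ref{founders} from time $\tau$, with $g=\rho$, $d=-\log K$ and $w=\rho B/8-\log K$. Then $r_*=ar_0$. So $n(s)\leq e^{\rho s-a(r_0-s)}$ on $[l_0,r_0]$, except with probability $Ce^{-\rho B/8}$. This gives (\ref{window}), as $m_0\leq a$.

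To go from $j$ to $j+1$, put
$$b_j=\frac{\lambda^{j+2}B}{8(j+1)(j+2)},\qquad w=w_j=\frac{a\rho b_j}{4(j+3)}.$$
Then $l_{j+1}=\lambda l_j+b_j$ and $r_{j+1}=\lambda r_j-b_j$. For large $B$ we have $w_j\geq1+\log K$ for all $j$. Let $s\in[l_{j+1},r_{j+1}]$ and $x=a\rho\lfloor s\rfloor-w-1$, and note that $x\geq\rho l_j+w$.

By Lemma \ref{level}, all types alive at time $s$ have level at least $x$. The expected number of blue marks above $x$ by time $l_j$ is at most $Ce^{-w}$, so we may assume that there are none. Apply Lemma \ref{founders} from time $l_j$, with $g=\rho+m_j\leq3/4$ and $d=m_jr_j-\log K$. It gives
\begin{align*}
\log n(s)&\leq s-\frac{a\rho s+m_jr_j}{\rho+m_j}+\frac{4w}\rho
=\rho s-\frac a{j+3}(\lambda r_j-s)+\frac{ab_j}{j+3}\\
&=\rho s-\frac a{j+3}(r_{j+1}-s).
\end{align*}
Since $a\geq\rho$, this proves (\ref{window}) for $j+1$. Summing over $j$ and the values of $\lfloor s\rfloor$, the total error is at most $Ce^{-\rho B/8}+C\sum_j\lambda^jBe^{-w_j/2}$. We fix $B\geq4$ so that this is below $1/4$.

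We have $\lambda^{J+1}B/4\geq c/\log c$, and $m:=m_J\geq1/(C\log c)$. So the case $j=J$ gives
\begin{equation}\label{lead}
n(r)\leq K\exp\big(\rho r-m(t_*+c/\log c-r)\big)\quad\text{for }r\geq t_*-c/\log c.
\end{equation}
The errors in the remaining two steps tend to 0 as $i\to\infty$.

\mn\emph{Step 2: the window preserves the lead.} Put $A=e^{2c^2}$ and $w=\sqrt c$. We first bound the lowest fitness from below.

Suppose that a type of fitness at least $x$ is alive at a time $u\geq t_*$, and let $c\leq k\leq\lambda c$. Then $\rho(u+k)\geq k$. By the remark preceding (\ref{sweep}), $F(r,x)\geq e^{k+\rho w}/K$ for all $r\geq u+k+w$, except with probability $e^{-w/2}$. One of these types then has a child with mark at least $k$ within one unit of time, except with probability $Ke^{-\rho w}$. Thus the highest fitness is at least $x+Ak$ at time $u+k+w+1$. Similarly, it is at least $Ac$ at time $t_*+w$, except with probability $Ce^{-\rho w}$.

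Let $l=C_0c$, where $C_0$ is a large constant, and let $s$ be an integer in $[l-1,c\log^2c]$. We can write $as-t_*-c^{2/3}=jk$ with $k\in[c,\lambda c]$ and an integer $j\leq\log^2c$. After $j$ of the steps above, the highest fitness is at least $A(c+jk)$, and the time is at most $as-w$. By (\ref{sweep}), all types alive from time $s$ on have fitness at least $A(a(s-t_*)-c^{2/3})$. With probability tending to 1 this holds for all such $s$.

Call a type \emph{low} if its level is below $c\log c$. Let $\Sigma$ be the sum of the marks in its ancestry that lie in window $i$. A low type born by time $s+1$ has fitness at most $A\Sigma+K(s+2)e^{c^2}\leq A(\Sigma+1)$. So if it is alive during $[s,s+1]$, then
$$\Sigma\geq y:=a(s-t_*)-c^{2/3}-1>0.$$
Except with probability $Ce^{-\rho w}$, no blue mark above $c$ appears before time $t_*-w$.

Let $\theta=1-1/w$, so that $\phi:=E(e^{\theta\xi};\xi\geq c)=we^{-w}$. Count the free descendants at time $s+1$ of blue types, with $\Sigma\geq y$, according to the time $r\geq t_*-w$ of their first mark in the window. Keep only those for which the parent at that time is alive and the bound (\ref{lead}) holds just before $r$. By the many-to-one formula and Chernoff's bound, their expected number is at most
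$$e^{-\theta y}\phi e^{(s+1)\phi}\int_{t_*-w}^\infty Ke^{\rho r-m(t_*+c/\log c-r)}e^{s+1-r}\,dr
\leq\exp\Big(\rho s-\frac{mc}{\log c}+Cc^{2/3}\Big).$$
Here we used $m\leq a/2$. By Markov's inequality, with probability tending to 1,
\begin{equation}\label{low}
\#\{\text{low blue types alive at time }s\}\leq\exp(\rho s-c/\log^3c)\quad\text{for all }s\in[l,c\log^2c].
\end{equation}

\mn\emph{Step 3: blue dies out.} Put
$$\epsilon=(\log c)^{-6},\qquad g=\rho-\epsilon,\qquad\Delta=\epsilon^2/2,\qquad\beta=g(1-g)+\Delta.$$
Since $\rho\leq1/2$, we have $a\rho-g(1-g)=\epsilon(1-2\rho)+\epsilon^2\geq2\Delta$. So $\beta\leq a\rho-\Delta$. Let $M_j=2^jc\log^2c$ and $M=M_{\lceil1/\Delta\rceil}$. Then $M<c_{i+1}$. The right side of (\ref{low}) is at most $e^{gs}/2$.

With probability tending to 1, no blue mark above $c\log c$ appears by time $l$. Lemma \ref{level}, with $w=\Delta\lfloor s\rfloor/2$, shows that with probability tending to 1 all types alive at time $s$ have level at least $\beta\lfloor s\rfloor$, for every $s\leq M$ with $\beta\lfloor s\rfloor>c\log c$.

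Call a blue type alive at time $s$ \emph{new} if its ancestry contains a mark of at least $\beta\lfloor s\rfloor$ acquired after time $l$. By the two facts just noted, at times in $[l,M]$ every blue type is low or new, and at times in $[M_0,M]$ every blue type is new.

Apply Lemma \ref{founders} with $x=\beta k$ and $w=\Delta k/4$, for every integer $k\geq l-1$. Do this from time $l$ with $d=0$, and also from each time $M_j\leq M$ with $d=j\Delta M_j$. The total error is at most $C\Delta^{-2}e^{-\Delta l/4}$, which tends to 0. Since $g\leq1/2$, for $k=\lfloor s\rfloor$ we have
\begin{equation}\label{rstar}
r_*=(1-g)k+\frac{3\Delta k/4+d}g\geq(1-g+\Delta)s+2d.
\end{equation}

At a first time $s\in[l,M]$ with $n(s)>e^{gs}$, we would have $n(s)\leq e^{gs}/2+e^{(g-\Delta)s}$, which is impossible. So $n(s)\leq e^{gs}$ throughout $[l,M]$. By (\ref{rstar}), the marks that make types new at time $s$ are then all acquired after time $s/2$.

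We claim that $n(s)\leq\exp(gs-j\Delta M_j)$ on $[M_j,M]$. We have just proved this for $j=0$. Suppose it holds for $j$, and let $s\in[M_{j+1},M]$. All the relevant marks are acquired after $s/2\geq M_j$. So Lemma \ref{founders} and (\ref{rstar}) give
$$n(s)\leq\exp(gs-\Delta s-2j\Delta M_j)\leq\exp\big(gs-(j+1)\Delta M_{j+1}\big).$$
This proves the claim. For $j=\lceil1/\Delta\rceil$ it gives $n(M)<1$, and Lemma \ref{fix} follows.
\end{proof}

To finish, fix times $t_0\leq u$ and condition on the past $\mathcal F_u$. For large $i$ we have $\tau>u$ and $t-1>u$. During $[t-1,t]$, marks above $\rho t$ arrive at rate at least $e^{-\rho}/K$, unless $\Omega_K$ has already failed. The first such mark exceeds $\rho(t+B)+1$ with probability $e^{-\rho B-1}$. Hence
$$P(G\cup\Omega_K^c\mid\mathcal F_u)\geq p_0:=\big(1-\exp(-e^{-\rho}/K)\big)e^{-\rho B-1}.$$
If the blue types die out, the whole future population descends from one type born after $t_0$, and so $R(t_0)=1$. By Lemma \ref{fix},
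$$P\big(\{R(t_0)=1\}\cup\Omega_K^c\mid\mathcal F_u\big)\geq p_0/2\quad\text{for every }u\geq t_0.$$
By L\'evy's 0--1 law this event has probability 1. Letting $K$ and $t_0$ tend to infinity completes the proof of Theorem \ref{main}.

\section{Proof of Theorem 2}

Part (a) was proved in Section \ref{light}, so we turn to (b).

For $p<\infty$, the derivative $\psi'(b)$ has the sign of $1-2b+b^{p+1}$. This convex function is positive at 0 and vanishes at 1 with positive slope. So $\psi$ increases up to $1/\lambda_p$ and then decreases to $\psi(1)=0$. The same is clear for $p=\infty$. Hence $b_*>a$ if and only if $\lambda>\lambda_p$. It remains to show that
$$t^{-1}\log R(t)\to1-a/b_*.$$

We measure fitness on the scale $\ell(x)=\alpha x^{1/p}$, or $\ell(x)=\alpha\log(1+x)$ if $p=\infty$. This function is subadditive. Also $\ell(x+y)$ equals the $p$-norm $\|(\ell(x),\ell(y))\|_p$, up to a bounded error when $p=\infty$. We claim that
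\begin{equation}\label{Hasy}
\ell(H(k))\sim(1+\delta)k.
\end{equation}
A single jump gives the lower bound. For the upper bound take $\theta<1$, and choose $A$ with $D\int_{(A,\infty)}e^{\theta\ell}d\mu\leq1-\theta$. Up to time $Dk$, the jumps of $S$ below $A$ add up to $O(k)$ outside an event of probability $e^{-2k}$. They therefore contribute $o(k)$ on the scale $\ell$. By Chernoff's bound, the sum of $\ell$ over the other jumps exceeds $z$ with probability at most $e^{(1-\theta)k-\theta z}$. Letting $\theta\uparrow1$ proves (\ref{Hasy}).

Let $\kappa(g)=\psi(1-g)/(1-g)$. This function is continuous and increasing, with $\kappa(0+)=0$. For $y>0$, the difference $y-\|((1-g)y,g)\|_p$ has the sign of $y-\kappa(g)$. So if $\kappa'>(1+\delta)\kappa(g+\delta)$, then by (\ref{Hasy}), for large $T$,
\begin{equation}\label{super}
\max_{\delta T\leq k\leq(g+\delta)T}\big(\ell^{-1}(\kappa'(T-k))+H(k)\big)\leq\ell^{-1}(\kappa'T).
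\end{equation}
If (\ref{rec}) holds for all large $T$, induction then shows that $X(T)-\ell^{-1}(\kappa'T)$ is bounded above. As $\delta$ is arbitrary, for every population and every $0<g\leq\rho$,
\begin{equation}\label{Xasy}
\limsup_{T\to\infty}\ell(X(T))/T\leq\kappa(g)\quad\text{a.s.\ on }\{n(s)=O(e^{gs})\text{ along the integers}\}.
\end{equation}
The same induction bounds $Y$ from above, and the choice $k=\lfloor(\rho+\delta)T\rfloor$ in (\ref{Y}) bounds it from below. The result is
\begin{equation}\label{Yasy}
\ell(Y(T))/T\to(1+\delta)\kappa(\rho+\delta).
\end{equation}

\subsection{Lower bound}

There is nothing to prove if $b_*=a$. Otherwise take $a<b<b_*$. Then $\psi(b)>\psi(a)$, that is, $(b/a)\kappa(1-b)>\kappa(\rho)$. Choose $\gamma$ slightly below $b/a$, and then $\eta$ and $\delta$ so small that
$$(a+\eta)\gamma<b\qquad\text{and}\qquad\gamma\kappa(1-b)>(1+2\delta)\kappa(\rho+\delta).$$
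By (\ref{Hasy}) and (\ref{Yasy}), the rule $T_{i+1}=\lfloor T_i/b\rfloor$ produces a ladder from every large $T_0$. Lemma \ref{climb} gives $\liminf t^{-1}\log R(t)\geq(\gamma-1-3\eta)/\gamma$. Now let $\eta\downarrow0$, $\gamma\uparrow b/a$ and $b\uparrow b_*$.

\subsection{Upper bound}

Take $b_*<b<1$, put $g=1-b<\rho$, and choose $\beta$ with $\psi(b)<\beta<\psi(a)=a\kappa(\rho)$. By Lemma \ref{front}(ii), (\ref{Yasy}) and (\ref{sweep}), a.s.\ for large $s$ every fitness $x$ present at time $s$ satisfies $\ell(x)\geq\beta s$.

Consider therefore the population that starts at time $t$ from one type with $\ell(x)=z$, and in which a member is removed as soon as $\ell(x)<\beta s$. Let $Q(t,z)$ be its survival probability, which is nondecreasing in $z$.

\begin{Lemma}\label{Q}
For all large integers $t$ and all $z$, $Q(t,z)\leq Ce^{z/\kappa(g)-t}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Q}]
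We first show that $Q(T_0,\kappa(g)T_0)\to0$ along the integers. Choose $\kappa'>\kappa(g)$ with $b\kappa'<\beta$. Take $\delta$ so small that (\ref{super}) holds and $\kappa(g)+3\delta<(1-\delta)\kappa'$.

Let $\zeta$ be the first integer time $s$ with $n(s)>e^{gs}$. Keep only $\lceil e^{g\zeta}\rceil$ members at time $\zeta$, and remove them all immediately afterwards. Lemma \ref{step} applies to this modified population with $K=2$. With probability tending to 1, its conclusions hold for all $T\geq T_1=\lceil T_0/(1-\delta)\rceil$. Its last assertion gives $\ell(X(T_1))\leq(\kappa(g)+3\delta)T_0$. By Doob's inequality, with probability tending to 1 all scores exceed $(1-\delta)T_0$.

On these events $X(T)\leq\ell^{-1}(\kappa'T)$ for $T\leq T_1$, and then for all $T$ by (\ref{super}). If $\zeta$ were finite, the least fit member at that time would have score at most $b\zeta+1$. This would give $\beta\zeta\leq\kappa'(b\zeta+1)$, which is false for large $T_0$. So $P(\zeta<\infty)\to0$.

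Suppose that $\zeta=\infty$ and the population survives. Let $g_0\in[0,g]$ be the upper limit of $s^{-1}\log n(s)$ along the integers. Along a subsequence, the least fit member has score $(1-g_0+o(1))s$. Apply (\ref{Xasy}) with rational growth rates decreasing to $g_0$. We get
$$\beta\leq(1-g_0)\kappa(g_0)=\psi(1-g_0)\leq\psi(b),$$
a contradiction. Hence $Q(T_0,\kappa(g)T_0)\to0$.

Now put $T_0=\lceil z/\kappa(g)\rceil$. We may assume that $z\geq\beta t$ and $T_0<t$, since otherwise the bound is trivial. The population started at time $T_0$ with $\ell(x)=\kappa(g)T_0$ loses no member before time $t$. With probability at least $1/2$ it has at least $e^{t-T_0}/2$ members at that time. Their clans survive independently, each with probability at least $Q(t,z)$. For large $t$ we have $Q(T_0,\kappa(g)T_0)\leq1/4$, and this forces $Q(t,z)\leq2e^{T_0-t}$.
\end{proof}

Let $\gamma>\kappa(\rho)/\kappa(g)$, so that $\gamma>1$. Apply (\ref{Xasy}) to the living types. For all large integers $t$, the $j$th largest fitness $x_j$ at time $t$ satisfies $\ell(x_j)\leq\gamma\kappa(g)(t-\log j)$ for all $j$. By Lemma \ref{Q}, the expected number of types that satisfy this bound, and whose free clans survive the removal rule, is at most
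$$\sum_{j\geq1}\min\big(1,Ce^{(\gamma-1)t}j^{-\gamma}\big)\leq Ce^{(1-1/\gamma)t}.$$
For large $t$, every type counted by $R(t)$ is one of these. Markov's inequality, Borel--Cantelli and the monotonicity of $R$ give $\limsup t^{-1}\log R(t)\leq1-1/\gamma$. As $b\downarrow b_*$, the ratio $\kappa(\rho)/\kappa(g)$ tends to $b_*/a$. This completes the proof of Theorem \ref{exact}.

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn K. B. Athreya and P. E. Ney (1972) Branching Processes. Springer-Verlag.

\mn J. B\'erard and J.-B. Gou\'er\'e (2010) Brunet--Derrida behavior of branching-selection particle systems on the line. Communications in Mathematical Physics 298, 323-342.

\mn J. B\'erard and P. Maillard (2014) The limiting process of $N$-particle branching random walk with polynomial tails. Electronic Journal of Probability 19.

\mn J. D. Biggins, B. D. Lubachevsky, A. Shwartz and A. Weiss (1991) A branching random walk with a barrier. Annals of Applied Probability 1, 573-581.

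\mn \'E. Brunet, B. Derrida, A. H. Mueller and S. Munier (2007) Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. Physical Review E 76, 041104.

\mn R. Cerf and P. Petit (2011) A short proof of Cram\'er's theorem in $\mathbb R$. American Mathematical Monthly 118, 925-931.

\mn J. T. Cox and R. B. Schinazi (2013) A stochastic model for the evolution of the influenza virus. arXiv:1302.2362.

\mn N. Gantert (2000) The maximum of a branching random walk with semiexponential increments. Annals of Probability 28, 1219-1229.

\mn H. Guiol, F. P. Machado and R. B. Schinazi (2011) A stochastic model of evolution. Markov Processes and Related Fields 17, 253-258.

\mn T. M. Liggett and R. B. Schinazi (2009) A stochastic model for phylogenetic trees. Journal of Applied Probability 46, 601-607.

\mn B. Mallein (2017) Branching random walk with selection at critical rate. Bernoulli 23, 1784-1821.

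\mn S. Penington, M. I. Roberts and Z. Talyig\'as (2022) Genealogy and spatial distribution of the $N$-particle branching random walk with polynomial tails. Electronic Journal of Probability 27.

\mn R. Roy and H. Tanemura (2019) On a model of evolution of subspecies. arXiv:1909.09759.

\mn R. J. Samanta (2026) A sharp phase transition for killed branching random walks with heavy-tailed displacements. arXiv:2609.32480.

\mn R. J. Samanta and R. Roy (2026) Extremal behaviour and geometry of surviving rays in killed branching random walks with heavy-tailed displacements. arXiv:2611.39653.

\end{document}
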